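\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}

\title{Kernel estimation of the jump rate in mean field systems of neurons:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Nadaraya--Watson estimator of the spiking rate function of $N$
neurons in mean field interaction, observed over a fixed time interval. Duarte,
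Laxa, L\"ocherbach and Loukianova bounded its quadratic risk by
$CN^{-2\beta/(2\beta+1)}$ over H\"older classes and proved its asymptotic
normality. We give a short, self-contained proof of their theorem. One
deterministic inequality, which involves only the total variation of the test
function, controls the occupation time, the bias and the martingale term. No
truncation, higher moment or martingale limit theorem is needed, and
discontinuous kernels are allowed. We also make explicit the uniformity
condition behind the risk bound and show that it cannot be dropped.
\end{abstract}

\noindent\textbf{Keywords:} spiking neurons; kernel estimation; mean field
limit; bounded variation.

\noindent\textbf{AMS subject classification:} 60G55; 62G05; 62M05.

\section{Introduction}

A common model for a large homogeneous population of neurons is a system of
non-linear Hawkes processes with mean field interactions, see \cite{DFH}. Each
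neuron fires at a rate $f$ which is a function of its membrane potential, and
each spike shifts the other potentials by an amount of order $1/N$. When all $N$
potentials start from the same value, they stay close to the solution $(x_s)$ of
an ordinary differential equation $\dot x=F(x)$.

Duarte, Laxa, L\"ocherbach and Loukianova \cite{DLLL} estimate $f$ at a point
$x^*$ crossed by this solution, from an observation of the system on $[0,T]$.
Their estimator divides the number of spikes emitted near $x^*$ by the time spent
near $x^*$, both weighted with a kernel $Q_h$ of bandwidth $h$. As $N\to\infty$,
they obtain the usual nonparametric rate and a central limit theorem. The purpose
of the present paper is to give a simpler proof of these two results.

The obstacle is the following. The potentials $X^{N,i}_s$ are at distance of
order $N^{-1/2}$ from $x_s$, while the Lipschitz constant of $Q_h$ is of order
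$h^{-2}$. The product of the two does not tend to zero at all the bandwidths of
interest. In \cite{DLLL} this is overcome by a change of variables along the
limit flow, carried out inside each random integral. That requires splitting
according to the size of the fluctuations, tracking the random support of the
integrand and bounding $F$ from below on it. The computation is made for the
occupation time, for the bias and for the bracket of the martingale term. It uses
moments of the fluctuations up to order six, and is followed by a functional
limit theorem for martingales.

We measure test functions by their total variation instead. The speed of $(x_s)$
is bounded below by some $c>0$. A path $(y_s)$ which stays within $\delta$ of
$(x_s)$ can therefore be on the other side of a given level for a time at most
$2\delta/c$. Summing over levels, we get
\begin{equation}\label{eq:intro}
 \int_0^T|g(y_s)-g(x_s)|\,ds\le\frac{2\delta}{c}\,\TV(g).
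\end{equation}
This holds for every $\delta$, so there is no exceptional event to remove. It is
linear in $\delta$, so a second moment of the fluctuations is enough. For the
occupation time the total variation is of order $1/h$, and for the bias it is
bounded. The same inequality lets us replace the martingale term by a Poisson
integral with deterministic integrand, whose characteristic function is explicit.
What remains is to evaluate three deterministic integrals.

We finish with the origin of the ingredients and some related work. The
decomposition of the error and the use of the limit flow as a variable of
integration are taken from \cite{DLLL}. The $N^{-1/2}$ bound on the fluctuations
follows the Gronwall argument of Kurtz \cite{Kurtz}. Driving the finite system
and its limit by the same Poisson measures is standard, see \cite{DFH}. The use
of the variation of the kernel goes back to Nadaraya \cite{Nad}, for independent
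samples. Inequality \eqref{eq:intro} is a supremum norm version of an inequality
of Avikainen \cite{Avi}, designed for numerical schemes, which bounds
$\E|g(X)-g(Y)|$ when $g$ has bounded variation and $X$ has a bounded density.
Here $X$ is $x_s$ at a uniform time $s$. Our contribution is to observe that this
one inequality replaces all the localization arguments of \cite{DLLL}. Kernel
estimators of intensities were studied by Ramlau-Hansen \cite{RH} and, with
covariates, by Nielsen and Linton \cite{NL}. Hodara, Krell and L\"ocherbach
\cite{HKL} treat finitely many neurons observed over a long time, Della Maestra
and Hoffmann \cite{DMH} treat mean field diffusions, and Duarte, Loukianova and
Velleret \cite{DLV} treat a parametric version of the present model.

\medskip
\noindent\textbf{Organisation of the paper.}
Section~\ref{sec:2} contains the model, the main theorem and two preliminary
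propositions. Section~\ref{sec:3} compares the finite system with its limit; the
bound on the fluctuations stated there is proved in the Appendix. The remaining
proofs are in Section~\ref{sec:4}. Section~\ref{sec:5}, which the proofs do not
use, shows that the risk bound can fail when $x^*$ is not uniformly interior to
the observed range.

\medskip
\noindent\textbf{General notation.}
For $g:\R\to\R$, the symbols $\|g\|_\infty$, $\|g\|_{Lip}$ and $\TV(g)$ stand for
its supremum norm, its Lipschitz constant and its total variation
$\sup_{a_0<\dots<a_n}\sum_j|g(a_j)-g(a_{j-1})|$. The letter $C$ denotes positive
constants which may depend on the data $b,\nu,Q,K,T,x^*,\beta,l,L$ introduced
below, but never on $N$, $h$ or $f$.

\section{Model, assumptions and main result}\label{sec:2}

\subsection{The model}

Let $\pi^1,\pi^2,\dots$ be independent Poisson measures on
$\R_+\times\R_+\times\R$ with intensity $ds\,dz\,\nu(du)$, where $\nu$ is a
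probability measure. For $N\ge2$, the potentials start from a common point $x_0$
and solve
\begin{equation}\label{eq:system}
 X^{N,i}_t=x_0+\int_0^tb(X^{N,i}_s)\,ds+\frac1N\sum_{j\ne i}
 \int_{[0,t]\times\R_+\times\R}u\,\ind_{\{z\le f(X^{N,j}_{s-})\}}\,
 \pi^j(ds,dz,du),\qquad 1\le i\le N.
\end{equation}

\begin{assumption}\label{ass:model}
The drift $b$ is $C^\infty$ and Lipschitz. The law $\nu$ of the synaptic weights
satisfies $\nu(\{0\})=0$ and $\int u^2\nu(du)<\infty$. We write $w=\int u\,\nu(du)$.
\end{assumption}

All our rate functions $f:\R\to\R_+$ are bounded and Lipschitz. Only finitely
many atoms then matter on $[0,T]$, and \eqref{eq:system} is solved uniquely from
one atom to the next. We write $\Pr^f$ and $\E^f$ for the corresponding
probability and expectation. The mean field limit is the solution of
\[
 \dot x_s=F(x_s),\qquad F=b+wf,
\]
issued from $x_0$. We write $]x_0,x_T[\,=\{x_s:0<s<T\}$, whichever the direction
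of motion.

\subsection{The estimator and the main theorem}

Fix $T>0$, $x^*\in\R$, $l,L>0$, and $\beta=k+\alpha\ge1$ with $k\ge0$ an integer
and $0<\alpha\le1$. As in \cite{DLLL}, let $H(\beta,l,L)$ be the set of
$f\in C^k(\R,\R_+)$ such that
\[
 |F(x^*)|\ge l,\qquad \|f\|_\infty\le L,\qquad \|f\|_{Lip}\le L,
\]
and such that, for all $y,y'\in\,]x_0,x_T[$,
\[
 |f^{(j)}(y)|\le L\quad(2\le j\le k),\qquad
 |f^{(k)}(y)-f^{(k)}(y')|\le L|y-y'|^\alpha .
\]

\begin{assumption}\label{ass:cross}
$F(x_0)\ne0$ and $x^*\in\,]x_0,x_T[$.
\end{assumption}

The endpoint $x_T$ depends on $f$. To express that this assumption holds
uniformly, we put, for $\rho>0$,
\[
 H_\rho=\big\{f\in H(\beta,l,L):\ ]x^*-\rho,x^*+\rho[\ \subset\ ]x_0,x_T[\,\big\}.
\]
A function of $H(\beta,l,L)$ satisfies Assumption~\ref{ass:cross} if and only if
it belongs to some $H_\rho$.

\begin{assumption}\label{ass:kernel}
The kernel $Q$ has bounded variation and vanishes outside some interval $]-K,K[$.
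Moreover $\int Q(u)\,du=1$ and $\int u^jQ(u)\,du=0$ for $1\le j\le k$.
\end{assumption}

For a bandwidth $h>0$ and a bounded Borel function $g$, set
\[
 q(y)=\frac1hQ\Big(\frac{y-x^*}h\Big),\qquad
 I^N(g)=\frac1N\sum_{i=1}^N\int_0^Tg(X^{N,i}_s)\,ds,\qquad
 I(g)=\int_0^Tg(x_s)\,ds .
\]
The occupation times are $A^{N,h}=I^N(q)$ and $A^h=I(q)$. With
$\varphi(y,z)=q(y)\ind_{\{z\le f(y)\}}$ and the convention $0/0=0$, the estimator
of \cite{DLLL} is
\[
 \hat f^{N,h}_T(x^*)=\frac1{NA^{N,h}}\sum_{i=1}^N\int_{[0,T]\times\R_+\times\R}
 \varphi(X^{N,i}_{s-},z)\,\pi^i(ds,dz,du).
\]
The sum adds up, over all spikes, the value of $q$ at the potential of the
spiking neuron. It is observable, since that neuron is the only one whose
potential does not jump. Finally, for a fixed $0<\eps<1$, let
$\Omega^{N,h,\eps}=\{|A^{N,h}/A^h-1|\le\eps\}$.

\begin{theorem}\label{theo:main}
Let Assumptions~\ref{ass:model} and~\ref{ass:kernel} hold, and let $h_N\to0$ with
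$Nh_N^2\to\infty$.
\begin{enumerate}[a)]
\item For every $\rho>0$, we have
$\sup_{f\in H_\rho}\Pr^f\big((\Omega^{N,h_N,\eps})^c\big)\to0$. If moreover
$h_N\asymp N^{-1/(2\beta+1)}$, then
\begin{equation}\label{eq:risk}
 \limsup_{N\to\infty}\ N^{\frac{2\beta}{2\beta+1}}\sup_{f\in H_\rho}
 \E^f\Big(|\hat f^{N,h_N}_T(x^*)-f(x^*)|^2\,\ind_{\Omega^{N,h_N,\eps}}\Big)<\infty .
\end{equation}
\item If $f\in H(\beta,l,L)$ satisfies Assumption~\ref{ass:cross} and
$h_N=o(N^{-1/(2\beta+1)})$, then under $\Pr^f$
\[
 \sqrt{Nh_N}\,\big(\hat f^{N,h_N}_T(x^*)-f(x^*)\big)
 \xrightarrow{\ \mathcal L\ }\mathcal N(0,\kappa^2),\qquad
 \kappa^2=|F(x^*)|\,f(x^*)\int Q^2(u)\,du .
\]
\end{enumerate}
\end{theorem}

\begin{remark}[The margin $\rho$]\label{rem:margin}
In \cite{DLLL}, Assumption~\ref{ass:cross} is granted and the suprema are written
over $H(\beta,l,L)$. The bias estimate there uses that the support of $q$ lies in
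$]x_0,x_T[$ from some $N$ on, for all $f$ at once. This amounts to
$H(\beta,l,L)=H_\rho$ for some $\rho$, and item a) is then exactly the statement
of \cite{DLLL}.

This reading loses nothing, except in one borderline case where the statement can
be false. Indeed, suppose that Assumption~\ref{ass:cross} holds on the whole
class for some horizon $T'$, and let $T>T'$. The class can only shrink as the
horizon grows, and $|x_T-x_{T'}|\ge c(T-T')$ by Lemma~\ref{lem:key}(i) below. So
at horizon $T$ we have $H(\beta,l,L)=H_\rho$ with
$\rho=\min\{|x^*-x_0|,c(T-T')\}$. Thus the horizons for which the assumption
holds on the whole class form a half-line, and a margin exists at all of them
except possibly the smallest. Section~\ref{sec:5} gives an example where, at the
smallest one, \eqref{eq:risk} fails for the supremum over $H(\beta,l,L)$.
\end{remark}

\begin{remark}
In \cite{DLLL}, $Q$ is $C^\infty$ and $\nu$ has moments of all orders. Our
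assumptions are weaker. For $\beta\le2$ they admit the rectangular kernel, which
is used in the simulations of \cite{DLLL} but is not covered by the theorem there.
\end{remark}

\subsection{Decomposition of the estimation error}

Let $\tilde\pi^i=\pi^i-ds\,dz\,\nu(du)$. We introduce the martingale term and its
counterpart along the limit flow,
\[
 M^{N,h}=\frac1N\sum_{i=1}^N\int\varphi(X^{N,i}_{s-},z)\,d\tilde\pi^i,\qquad
 Z^{N,h}=\frac1N\sum_{i=1}^N\int\varphi(x_s,z)\,d\tilde\pi^i,
\]
where the integrals are over $[0,T]\times\R_+\times\R$. We also put
\[
 \chi=q\cdot(f-f(x^*)),\qquad B^{N,h}=I^N(\chi),\qquad B^h=I(\chi),\qquad
 S^h=I(hq^2f).
\]
Whenever $A^{N,h}\ne0$,
\begin{equation}\label{eq:dec}
 \hat f^{N,h}_T(x^*)-f(x^*)=\frac{M^{N,h}+B^{N,h}}{A^{N,h}} .
\end{equation}
The first proposition compares each of the three terms with its counterpart along
the limit flow. The second evaluates the deterministic integrals.

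\begin{proposition}\label{prop:random}
If $f\in H(\beta,l,L)$ satisfies Assumption~\ref{ass:cross}, then for all $N$ and $h$,
\[
 \E^f|A^{N,h}-A^h|^2\le\frac C{Nh^2},\qquad
 \E^f|B^{N,h}-B^h|^2\le\frac CN,\qquad
 Nh\,\E^f|M^{N,h}-Z^{N,h}|^2\le\frac C{h\sqrt N}.
\]
\end{proposition}

\begin{proposition}\label{prop:det}
If $f\in H_\rho$ and $h\le\min\{1,\rho/K\}$, then, with
$\sigma^2=\frac{f(x^*)}{|F(x^*)|}\int Q^2(u)\,du$,
\[
 \Big|A^h-\frac1{|F(x^*)|}\Big|\le Ch,\qquad |S^h-\sigma^2|\le Ch,\qquad
 |B^h|\le Ch^\beta .
\]
\end{proposition}

We shall use the isometry for Poisson integrals \cite[Section II.3]{IW}: for
predictable integrands $\phi^i$, the process $\sum_i\int_0^t\phi^i\,d\tilde\pi^i$
is a martingale with second moment
$\sum_i\E\int_0^t|\phi^i|^2\,ds\,dz\,\nu(du)$, as long as the latter is finite.
For instance,
\begin{equation}\label{eq:varZ}
 Nh\,\E^f|Z^{N,h}|^2=S^h .
\end{equation}

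\section{Comparison with the mean field limit}\label{sec:3}

Put $\Lambda=\|b\|_{Lip}+|w|L$, which bounds $\|F\|_{Lip}$, and $c=le^{-\Lambda T}$.
We measure the distance between the system and its limit by
\[
 D_t=\frac1N\sum_{i=1}^N\sup_{s\le t}|X^{N,i}_s-x_s| .
\]

\begin{theorem}[cf.\ \cite{Kurtz}]\label{theo:strong}
For all $f\in H(\beta,l,L)$ and all $N$, we have $\E^fD_T^2\le C/N$.
\end{theorem}

The short proof is in the Appendix. The next lemma is deterministic, and it is
the heart of the argument.

\begin{lemma}\label{lem:key}
Let $f\in H(\beta,l,L)$ satisfy Assumption~\ref{ass:cross}.
\begin{enumerate}[(i)]
\item We have $|F(x_s)|\ge c$ for $0\le s\le T$, and for every bounded Borel
function $g$,
\begin{equation}\label{eq:occ}
 I(g)=\int_{]x_0,x_T[}\frac{g(a)}{|F(a)|}\,da .
\end{equation}
\item If $g$ has bounded variation and $(y_s)$ is a Borel path with
$|y_s-x_s|\le\delta$ on $[0,T]$, then
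\[
 \int_0^T|g(y_s)-g(x_s)|\,ds\le\frac{2\delta}c\,\TV(g).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $s,t\in[0,T]$ we have
$|F(x_t)|\le|F(x_s)|+\Lambda\big|\int_s^t|F(x_r)|\,dr\big|$. Gronwall's lemma,
forwards or backwards in time, gives $|F(x_t)|\le e^{\Lambda T}|F(x_s)|$. Choosing
$t$ with $x_t=x^*$, we get $|F(x_s)|\ge c$. So $s\mapsto x_s$ is a $C^1$
diffeomorphism, and the substitution $a=x_s$ gives \eqref{eq:occ}.

(ii) Let $v(a)$ be the variation of $g$ on $]-\infty,a]$. It is nondecreasing, with
values in $[0,\TV(g)]$, and $|g(y_s)-g(x_s)|\le v(x_s+\delta)-v(x_s-\delta)$. By (i),
\[
 \int_0^T|g(y_s)-g(x_s)|\,ds\le\frac1c\int_\R\big(v(a+\delta)-v(a-\delta)\big)\,da
 =\frac{2\delta}c\big(v(+\infty)-v(-\infty)\big)\le\frac{2\delta}c\TV(g).\qedhere
\]
\end{proof}

Applying (ii) to each neuron and averaging, we obtain the pathwise bound
\begin{equation}\label{eq:key}
 |I^N(g)-I(g)|\le\frac1N\sum_{i=1}^N\int_0^T|g(X^{N,i}_s)-g(x_s)|\,ds
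 \le\frac2c\,\TV(g)\,D_T .
\end{equation}

\section{Proofs of Propositions \ref{prop:random} and \ref{prop:det} and of
Theorem \ref{theo:main}}\label{sec:4}

Both $q$ and $\chi$ vanish outside the window $U=\,]x^*-Kh,x^*+Kh[$.

\subsection{Proof of Proposition \ref{prop:random}}

We have $\TV(q)=\TV(Q)/h$ and $\|q\|_\infty=\|Q\|_\infty/h$. On the closure of $U$,
the function $f-f(x^*)$ is bounded by $LKh$ and has variation at most $2LKh$. Hence
\[
 \TV(\chi)\le LKh\,\TV(q)+2LKh\,\|q\|_\infty\le C .
\]
The first two bounds follow from \eqref{eq:key} and Theorem~\ref{theo:strong}.

For the third, note that $|\varphi|\le\|Q\|_\infty/h$. So, for all $y,x\in\R$,
\[
 h\int_0^\infty|\varphi(y,z)-\varphi(x,z)|^2\,dz
 \le2\|Q\|_\infty\int_0^\infty|\varphi(y,z)-\varphi(x,z)|\,dz
 \le C|q(y)-q(x)|+\frac Ch|y-x| ,
\]
because $f$ is bounded by $L$ and $L$-Lipschitz. The isometry, \eqref{eq:key} and
Theorem~\ref{theo:strong} now give
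\[
 Nh\,\E^f|M^{N,h}-Z^{N,h}|^2
 =\frac hN\sum_{i=1}^N\E^f\int_0^T\!\!\int_0^\infty
 |\varphi(X^{N,i}_s,z)-\varphi(x_s,z)|^2\,dz\,ds
 \le\frac Ch\,\E^fD_T\le\frac C{h\sqrt N}.
\]
\hfill$\square$

\subsection{Proof of Proposition \ref{prop:det}}

Here $U\subset\,]x_0,x_T[$. With $\psi=(f-f(x^*))/|F|$, formula \eqref{eq:occ} reads
\[
 A^h=\int_{-K}^K\frac{Q(u)}{|F(x^*+hu)|}\,du,\qquad
 S^h=\int_{-K}^KQ^2(u)\frac{f(x^*+hu)}{|F(x^*+hu)|}\,du,\qquad
 B^h=\int_{-K}^KQ(u)\psi(x^*+hu)\,du .
\]
On $U$, the function $F$ has constant sign and $|F|\ge c$. So $1/|F|$ and $f/|F|$
are $C$-Lipschitz there, which gives the first two bounds.

Up to its sign, $\psi^{(k)}$ is a fixed polynomial in $1/F$, $f-f(x^*)$ and the
derivatives $f^{(j)},b^{(j)}$, $1\le j\le k$. On $U\subset[x^*-K,x^*+K]$, each of
these functions is bounded by $C$ and $\alpha$-H\"older with constant $C$. The same
is then true of $\psi^{(k)}$. Taylor's formula gives
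$|\psi(x^*+hu)-P(hu)|\le Ch^\beta$ for $|u|<K$, where $P$ is a polynomial of degree
at most $k$ with $P(0)=\psi(x^*)=0$. Since $\int Q(u)P(hu)\,du=0$ by
Assumption~\ref{ass:kernel}, we get $|B^h|\le Ch^\beta$. \hfill$\square$

\subsection{Proof of Theorem \ref{theo:main}, item a)}

Write $h=h_N$ and $R^{N,h}=M^{N,h}-Z^{N,h}+B^{N,h}$, so that the numerator in
\eqref{eq:dec} is $Z^{N,h}+R^{N,h}$. For large $N$, the two propositions give,
for all $f\in H_\rho$,
\begin{equation}\label{eq:R}
 Nh\,\E^f|R^{N,h}|^2\le C\Big(\frac1{h\sqrt N}+h+Nh^{2\beta+1}\Big).
\end{equation}
They also give $S^h\le C$ and $A^h\ge1/C$, because
$l\le|F(x^*)|\le|b(x^*)|+|w|L$. By Chebyshev's inequality,
\[
 \Pr^f\big((\Omega^{N,h,\eps})^c\big)\le\frac C{\eps^2Nh^2}\longrightarrow0 .
\]
On $\Omega^{N,h,\eps}$ we have $A^{N,h}\ge(1-\eps)/C$. So \eqref{eq:dec},
\eqref{eq:varZ} and \eqref{eq:R} yield, for large $N$,
\[
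 Nh\,\E^f\Big(|\hat f^{N,h}_T(x^*)-f(x^*)|^2\ind_{\Omega^{N,h,\eps}}\Big)
 \le\frac C{(1-\eps)^2}\big(1+Nh^{2\beta+1}\big).
\]
If $h\asymp N^{-1/(2\beta+1)}$, the right side is bounded and
$Nh\asymp N^{2\beta/(2\beta+1)}$. This is \eqref{eq:risk}. \hfill$\square$

\subsection{Proof of Theorem \ref{theo:main}, item b)}

The function $f$ lies in some $H_\rho$. Now $Nh^{2\beta+1}\to0$, so
$\sqrt{Nh}\,R^{N,h}\to0$ in $L^2$ by \eqref{eq:R}. By the two propositions,
$A^{N,h}\to1/|F(x^*)|$ in $L^2$.

The integrand of $Z^{N,h}$ is deterministic. With $a_s=\sqrt{h/N}\,q(x_s)$, the
exponential formula for Poisson measures reads
\[
 \E^fe^{\mathrm i\theta\sqrt{Nh}\,Z^{N,h}}
 =\exp\Big(N\int_0^T\big(e^{\mathrm i\theta a_s}-1-\mathrm i\theta a_s\big)f(x_s)\,ds\Big),
 \qquad\theta\in\R .
\]
We have $N\int_0^Ta_s^2f(x_s)\,ds=S^h$ and $|a_s|\le\|Q\|_\infty/\sqrt{Nh}$. As
$|e^{\mathrm iy}-1-\mathrm iy+y^2/2|\le|y|^3$ for real $y$, the exponent differs from
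$-\theta^2S^h/2$ by at most $C|\theta|^3S^h/\sqrt{Nh}$. It therefore tends to
$-\theta^2\sigma^2/2$, and $\sqrt{Nh}\,Z^{N,h}$ converges in law to
$\mathcal N(0,\sigma^2)$. We conclude by \eqref{eq:dec} and Slutsky's lemma, since
$F(x^*)^2\sigma^2=\kappa^2$. \hfill$\square$

\section{An example without margin}\label{sec:5}

We justify the last sentence of Remark~\ref{rem:margin}. Let $\beta>1$ and
$h=h_N\asymp N^{-1/(2\beta+1)}$. Let $Q$ be a smooth kernel as in
Assumption~\ref{ass:kernel} which is not identically zero on $\R_+$. Take
\[
 b\equiv1,\quad\nu=\delta_1,\quad x_0=0,\quad x^*=\tfrac12,\quad
 l=\tfrac32,\quad L=1,\quad T=\log\tfrac32 .
\]
Every $f\in H(\beta,l,L)$ has $f(1/2)\ge1/2$, hence $f(y)\ge y$ on $[0,1/2]$.
Equality cannot hold throughout, since $f(0)=0$ and $f'(0)=1$ are incompatible
with $f\ge0$. So $x^*$ is reached at time $\int_0^{1/2}dy/(1+f(y))<T$, and
Assumption~\ref{ass:cross} holds on the whole class.

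Choose $t>0$ such that $m_0=\int_{-K}^tQ(u)\,du$ and $m_1=\int_{-K}^tuQ(u)\,du$ are
both nonzero. Such a $t$ exists just left of the right end of the support of $Q$,
where $m_0$ is close to $1$ and $m_1$ is not constant in $t$. For large $N$,
smoothing $y\mapsto\min\{(y+2th)_+,1\}$ near its two corners gives a function
$f_N\in H(\beta,l,L)$ equal to $y+2th$ on $[0,3/4]$. Its flow is
$x_s=(1+2th)(e^s-1)$ on $[0,T]$, so $x_T=x^*+th$. By \eqref{eq:occ},
\[
 A^h\to\tfrac23m_0,\qquad B^h/h\to\tfrac23m_1,\qquad S^h\le C .
\]
Proposition~\ref{prop:random} needs no margin. Since $Nh^3\to\infty$, it shows,
together with \eqref{eq:dec} and \eqref{eq:varZ}, that
$\Pr^{f_N}(\Omega^{N,h,\eps})\to1$ and that
\[
 h^{-1}\big(\hat f^{N,h}_T(x^*)-f_N(x^*)\big)\longrightarrow m_1/m_0\ne0
 \quad\text{in $\Pr^{f_N}$-probability.}
\]
The risk at $f_N$ is thus at least of order $h^2$, and
$N^{2\beta/(2\beta+1)}h^2\to\infty$. This is the familiar boundary bias of kernel
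estimators.

\section{Appendix}

\subsection{Proof of Theorem \ref{theo:strong}}

Compensating the Poisson measures in \eqref{eq:system}, we find
\[
 X^{N,i}_t-x_t=\int_0^t\big(b(X^{N,i}_s)-b(x_s)\big)ds
 +\frac wN\sum_{j=1}^N\int_0^t\big(f(X^{N,j}_s)-f(x_s)\big)ds
 -\frac wN\int_0^tf(X^{N,i}_s)\,ds+Y^i_t,
\]
where
$Y^i_t=\frac1N\sum_{j\ne i}\int_{[0,t]\times\R_+\times\R}
u\,\ind_{\{z\le f(X^{N,j}_{s-})\}}\,d\tilde\pi^j$. Take the supremum in time and
average over $i$. For $t\le T$, this gives
\[
 D_t\le\Lambda\int_0^tD_s\,ds+\xi,\qquad
 \xi=\frac{|w|LT}N+\frac1N\sum_{i=1}^N\sup_{s\le T}|Y^i_s| .
\]
The paths are c\`adl\`ag, so $D_T$ is finite, and Gronwall's lemma gives
$D_T\le e^{\Lambda T}\xi$. By Doob's inequality and the isometry,
\[
 \E^f\sup_{s\le T}|Y^i_s|^2\le\frac{4LT}N\int u^2\,\nu(du).
\]
Hence $\E^f\xi^2\le C/N$, and the theorem follows. \hfill$\square$

\end{document}
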